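# Mutual Visibility and General Position on Graphs of Constant Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** An instance of Mutual Visibility consists of a connected graph $G$ and an integer $k$. The task is to find $k$ vertices, any two of which are joined by a shortest path avoiding the others. In General Position, all shortest paths between two chosen vertices must avoid the others. Kim and Sudo [arXiv 2026] solved the first problem on cactus graphs and left open outerplanar graphs, series-parallel graphs, and graphs of bounded treewidth. We settle all three cases, for both problems. They are solvable in polynomial time on graphs of treewidth at most two, and NP-complete on planar graphs of treewidth three and maximum degree three. They are also NP-complete, and admit no PTAS unless P = NP, on graphs with feedback vertex set number two and pathwidth at most five.

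## 1 Introduction

Let $G$ be a connected simple graph and let $U\subseteq V(G)$. A *geodesic* is a shortest path between its ends, and a path is *$U$-free* if none of its internal vertices is in $U$. The set $U$ is a *mutual-visibility set* if any two of its members are joined by a $U$-free geodesic. It is a *general position set* if every geodesic between two of its members is $U$-free. The maximum sizes of such sets are denoted by $\mu(G)$ and $\mathrm{gp}(G)$, so $\mathrm{gp}(G)\le\mu(G)$. Given $G$ and $k$, the problems **Mutual Visibility** and **General Position** ask whether $\mu(G)\ge k$ and whether $\mathrm{gp}(G)\ge k$, respectively.

General position sets are the graph analogue of Dudeney's no-three-in-line configurations. They were introduced for arbitrary graphs by Chandran and Parthasarathy [8] and by Manuel and Klavžar [14]; the survey [7] describes their large literature. Di Stefano [10] introduced mutual-visibility sets, motivated by robots that must communicate along unobstructed shortest paths. Both problems are NP-complete [10, 14].

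Both problems are defined by the shortest-path metric, and for such problems a tree decomposition need not help. Metric Dimension [13], Geodetic Set [15] and Isometric Path Cover [6] are all NP-hard on graphs of constant pathwidth. For our two problems, the status on graphs of bounded treewidth was unknown. Di Stefano [10] proposed studying the parameterized complexity of Mutual Visibility. Recently, Kim and Sudo [12] solved it on cactus graphs. The first open problem in their paper is the mutual-visibility number of outerplanar graphs, series-parallel graphs, and graphs of bounded treewidth. We determine the complexity on all three classes.

**Theorem 1.** *Mutual Visibility and General Position are NP-complete on graphs of feedback vertex set number at most $2$ and pathwidth at most $5$. Moreover, there is $\varepsilon>0$ such that, unless P = NP, neither problem has a polynomial-time $(1-\varepsilon)$-approximation algorithm on these graphs.*

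**Theorem 2.** *Mutual Visibility and General Position are NP-complete on $2$-outerplanar graphs of maximum degree $3$ and treewidth at most $3$.*

**Theorem 3.** *Mutual Visibility and General Position are solvable in polynomial time on graphs of treewidth at most $2$, and hence on outerplanar and series-parallel graphs.*

Outerplanar graphs, graphs of maximum degree two, and graphs of feedback vertex set number one all have treewidth at most two. Thus, unless P = NP, the bounds on treewidth, feedback vertex set number, outerplanarity and degree in Theorems 1 and 2 are all optimal. To our knowledge, neither problem was previously known to be NP-hard on planar graphs. Theorem 3 contrasts with Metric Dimension, which is NP-complete already at treewidth two [3].

**Related Work.** The general position number is known for trees and block graphs [8, 14]. Bounds are known for cacti [18] and maximal outerplanar graphs [16]. The mutual-visibility number is known for trees, block graphs, cographs and grids [10], and can be computed in linear time on distance-hereditary graphs [9]. Bilò et al. [4] proved that, unless P = NP, $\mathrm{gp}$ cannot be approximated within $n^{1-\varepsilon}$ and $\mu$ cannot be approximated within $n^{1/3-\varepsilon}$. Their reductions use graphs of small diameter and unbounded treewidth.

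Our proof of Theorem 1 tests two indices for equality by comparing routes through three common vertices. This device was used by Li and Pilipczuk [13] for Metric Dimension and by Tale [15] for Geodetic Set. Like [15], we also use geodesics between pendant vertices to take care of all but a designated part of the graph. The bound of two solution vertices per geodesic, used in Lemma 8, goes back to [14].

## 2 Preliminaries

We write $\mathrm{dist}_G$ for the distance in $G$ and $\alpha(G)$ for the independence number. The set $N(A)$ consists of the vertices outside $A$ that have a neighbor in $A$. We use the standard definitions of treewidth and pathwidth [5]. The *feedback vertex set number* is the least number of vertices whose deletion leaves a forest, and the treewidth exceeds it by at most one. A graph is *$2$-outerplanar* if it has a plane drawing in which deleting the vertices of the outer face leaves an outerplanar drawing.

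We call a path *rigid* if it is the only geodesic between its ends. Subpaths of rigid paths are rigid.

**Observation 4.** *Let $S$ be a mutual-visibility set of $G$.*

1. *A rigid path contains at most two vertices of $S$.*
2. *If a tree $D$ with $w\ge2$ leaves is attached to the rest of $G$ by a single edge, then $|S\cap V(D)|\le w$.*

*Proof.* Among three vertices of $S$ on a rigid path, the middle one lies on the only geodesic between the other two. For the second claim, all paths of $D$ are rigid. So if $|S\cap V(D)|\ge2$, each of these vertices is a leaf of the smallest subtree containing them all. This subtree has at most $w$ leaves. ∎

One can test in polynomial time whether some geodesic, or every geodesic, between $u$ and $v$ is $U$-free. For the former, compare the distances in $G$ and in $G-(U\setminus\{u,v\})$. For the latter, check that no $z\in U\setminus\{u,v\}$ satisfies $\mathrm{dist}(u,z)+\mathrm{dist}(z,v)=\mathrm{dist}(u,v)$. In particular, both problems are in NP.

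**Known results.** A *two-page book embedding* consists of a linear order of the vertices and a partition of the edges into two *pages*, such that no page contains edges $ij$ and $kl$ with $i<k<j<l$. A *Halin graph* consists of a plane tree without vertices of degree two and a cycle through its leaves in their cyclic order. A *2-tree* is built from a single edge by repeatedly *stacking* a new vertex on an existing edge, that is, joining it to both ends of that edge.

**Proposition 5.**

1. *Independent Set is NP-hard on planar graphs of maximum degree three [11].*
2. *There is $\varepsilon_0>0$ such that, unless P = NP, no polynomial-time algorithm finds an independent set of size at least $(1-\varepsilon_0)\alpha(H)$ in every graph $H$ of maximum degree three [1].*
3. *Every planar graph of maximum degree at most four has a two-page book embedding, which can be found in polynomial time [2].*
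4. *Halin graphs have treewidth at most three [5].*
5. *Every graph of treewidth at most two with at least two vertices is a spanning subgraph of a 2-tree, which can be found in polynomial time [17].*

## 3 NP-Hardness

We reduce from Independent Set. We first describe a general construction for which $\mathrm{gp}$ and $\mu$ are equal, and differ by a known amount from the independence number of an auxiliary graph. Theorems 1 and 2 follow from two instances of this construction.

### Reduction

**Frames.** A *frame* consists of a connected graph $B$, a tree $T$ with root $r$, and a family $\mathcal P$ of paths of positive length in $B$. The common vertices of $B$ and $T$ are exactly the leaves of $T$. We call them *ports* and denote their set by $X$. The *slack* of two distinct ports is
$$\mathrm{sl}(x,x')=\mathrm{dist}_T(x,x')-\mathrm{dist}_B(x,x').$$
We require the following.

- **(F1)** All ports have the same depth in $T$, and this depth is at least two. The parent $z_x$ of a port $x$ has no other child.
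- **(F2)** Every slack is either equal to $1$ or at least $3$.
- **(F3)** No geodesic of $B$ between two ports has a port as an internal vertex.
- **(F4)** The paths of $\mathcal P$ are rigid in $B$ and cover $V(B)$.

The *conflict graph* $F$ has vertex set $X$, and two ports are adjacent in $F$ if their slack is $1$.

**Pendant Trees.** Let $Q_x$ be the path of $T$ from the port $x$ to $r$, and let $\mathcal Q=\mathcal P\cup\{Q_x:x\in X\}$. An *anchor* is a vertex of $B$ that is an end of a path in $\mathcal Q$. In particular, every port is an anchor. For an anchor $t$, let $w(t)$ be twice the number of paths in $\mathcal Q$ that end at $t$, and let $W=\sum_t w(t)$.

For each anchor $t$ we build a caterpillar $D_t$ with $w(t)$ leaves. Take a path on $w(t)-1$ vertices, attach one leaf to each of its vertices, and attach a second leaf to its last vertex. Then join the first vertex of the path to $t$ by an edge. The vertices of $D_t$ now have degree at most three.

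The graph $G$ of the frame is the union of $B$, $T$ and these attached trees. We begin by identifying some of its geodesics.

**Lemma 6.** *The following hold in $G$.*

1. *Every geodesic between two vertices of $B$ lies in $B$.*
2. *Every path in $\mathcal Q$ is rigid.*
3. *If $xx'\in E(F)$, then the path of $T$ from $x$ to $z_{x'}$ is rigid.*

*Proof.* A path between two vertices of $B\cup T$ enters no tree $D_t$. Call a path of $T$ between two distinct ports a *detour*. A path with both ends in $B$ decomposes into edges of $B$ and detours. By (F2), each detour is longer than the distance in $B$ between its ends. This proves the first claim.

By the first claim and (F4), the paths of $\mathcal P$ are rigid in $G$. Now consider any path from a port $x$ to $r$, and let $y$ be its last port. From $y$ onwards it coincides with $Q_y$, which is as long as $Q_x$ by (F1). Hence it is longer than $Q_x$ unless it equals $Q_x$. This proves the second claim.

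For the third claim, let $d=\mathrm{dist}_B(x,x')$. The path of $T$ from $x$ to $z_{x'}$ has length $d$. Let $P$ be any path of length at most $d$ from $x$ to $z_{x'}$. By the first claim, $P$ avoids $x'$. Appending the edge $z_{x'}x'$ gives a path of length at most $d+1$, which ends with a detour from some port $y\ne x'$ to $x'$. Therefore
$$d+1\ \ge\ \mathrm{dist}_B(x,y)+\mathrm{dist}_B(y,x')+1 .$$
So $y$ lies on a geodesic of $B$ from $x$ to $x'$, and (F3) gives $y=x$. Thus $P$ is the path of $T$ from $x$ to $z_{x'}$. ∎

The next two lemmas give the two directions of the reduction.

**Lemma 7.** *If $I$ is an independent set of $F$, then $G$ has a general position set of size $W+|I|$.*

*Proof.* Let $S$ consist of the leaves of all trees $D_t$ and the vertices $z_x$ for $x\in I$. By (F1), $|S|=W+|I|$. The leaves have degree one, so they are not internal vertices of any path.

Suppose that $z_x\in S$ is an internal vertex of a geodesic $P$ with both ends in $S$. Since $z_x$ has degree two, $P$ contains the edge $xz_x$. Follow $P$ from $x$ through $z_x$. It stays in $T$ until it ends or reaches another port, and Lemma 6(1) excludes the latter. So it ends at $z_{x'}$ for some $x'\in I\setminus\{x\}$. The part of $P$ from $x$ to $z_{x'}$ is a geodesic, and hence
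$$\mathrm{dist}_T(x,x')-1=\mathrm{dist}_G(x,z_{x'})\le \mathrm{dist}_B(x,x')+1 .$$
Thus $\mathrm{sl}(x,x')\le2$. By (F2), $x$ and $x'$ are adjacent in $F$, a contradiction. ∎

**Lemma 8.** *Given a mutual-visibility set $S$ of $G$, one can find in polynomial time an independent set of $F$ of size at least $|S|-W$.*

*Proof.* Call an anchor $t$ *active* if $S$ meets $D_t$. A rigid path in $B\cup T$ that ends at an active anchor $t$ can be extended to a vertex of $S$ in $D_t$, and it remains rigid. Observation 4(1) therefore gives:

> $(*)$ If $k$ of the two ends of a rigid path in $B\cup T$ are active anchors, then the path contains at most $2-k$ vertices of $S$.

We assign at most $w(t)$ vertices of $S$ to each anchor $t$. If $t$ is active, we assign the vertices of $S$ in $D_t$. Otherwise, we assign the vertices of $S$ on the $w(t)/2$ paths of $\mathcal Q$ that end at $t$. In both cases the bound follows from Observation 4, together with Lemma 6(2) in the second case. Let $S'$ be the set of unassigned vertices of $S$. Then $|S'|\ge|S|-W$ and $S'\subseteq V(B)\cup V(T)$.

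A path of $\mathcal P$ with two active ends contains no vertex of $S$, by $(*)$. On any other path of $\mathcal P$, all vertices of $S$ are assigned. By (F4), it follows that $S'\subseteq V(T)\setminus X$. For each $v\in S'$, choose a port $x(v)$ that is a descendant of $v$. This port is active, because the unassigned vertex $v$ lies on $Q_{x(v)}$.

Let $v,v'\in S'$ be distinct. By $(*)$, the path $Q_{x(v)}$ does not contain $v'$, and $Q_{x(v')}$ does not contain $v$. Hence $x(v)\ne x(v')$, and both $v$ and $v'$ are internal vertices of the path of $T$ between these two ports. In particular, both lie on the path of $T$ from $x(v)$ to $z_{x(v')}$. If the two ports were adjacent in $F$, this path would be rigid by Lemma 6(3), contradicting $(*)$. So $\{x(v):v\in S'\}$ is an independent set of $F$ of size $|S'|$. ∎

Since $\mathrm{gp}(G)\le\mu(G)$, Lemmas 7 and 8 show that every frame satisfies
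$$\mathrm{gp}(G)=\mu(G)=W+\alpha(F). \tag{1}$$

### Feedback Vertex Set Number Two

Let $H$ be a graph of maximum degree three with vertex set $\{1,\dots,n\}$ and $m$ edges. Put $\ell=8n+5$.

**The Graph $B$.** Start with two vertices $L$ and $R$. Add a port $y_i$ for each vertex $i$ of $H$, and two ports $x_{e,i}$ and $x_{e,j}$ for each edge $e=ij$ with $i<j$. Join every port $x$ to $L$ and to $R$ by new paths of lengths $\lambda(x)$ and $\rho(x)$, respectively, as follows.

| port | $\lambda$ | $\rho$ |
|---|---|---|
| $y_i$ | $\ell-4i$ | $4i$ |
| $x_{e,i}$ (smaller end of $e$) | $4i$ | $\ell-4i$ |
| $x_{e,j}$ (larger end of $e$) | $4j+1$ | $\ell-4j$ |

Let $\mathcal P$ consist of these $2|X|$ paths.

**The Tree $T$.** For each edge $e=ij$, add a vertex $c_e$ and join it to $x_{e,i}$ and to $x_{e,j}$ by paths of length $h_e=2i+2j+1$. Note that $h_e\le 4n-1$. Join the root $r$ to each $c_e$ by a path of length $4n+3-h_e$, and to each $y_i$ by a path of length $4n+3$.

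**Lemma 9.** *This is a frame with $W=10(n+2m)$. Its conflict graph is obtained from $H$ by subdividing every edge twice.*

*Proof.* Condition (F1) holds with depth $4n+3$.

Every port has $\lambda+\rho\in\{\ell,\ell+1\}$, so $\mathrm{dist}_B(L,R)=\ell$. A path of $\mathcal P$ is shorter than $\ell$, while every other path of $B$ with the same ends contains both $L$ and $R$. This gives (F4).

A path of $B$ between ports $x$ and $x'$ that contains both $L$ and $R$ has length at least $\ell+2$. The only two other paths between them have total length at most $2\ell+2$, and they contain no third port. This gives (F3), and also
$$\mathrm{dist}_B(x,x')=\min\{\lambda(x)+\lambda(x'),\ \rho(x)+\rho(x')\}.$$

The two ports of an edge $ij$ are at distance $4i+4j+1$ in $B$ and $4i+4j+2$ in $T$, so their slack is $1$. Any other two ports are at distance $8n+6=\ell+1$ in $T$. Their distance in $B$ is as follows.

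- For two $x$-ports it is at most $8n+2=\ell-3$, via $L$.
- For two $y$-ports it is at most $8n=\ell-5$, via $R$.
- For $x_{e,i}$ and $y_k$, the route via $L$ has length $\ell+4(i-k)$ or $\ell+4(i-k)+1$, and the route via $R$ has length $\ell+4(k-i)$. The distance is thus $\ell$ if $i=k$, and at most $\ell-3$ otherwise.

So (F2) holds, and $F$ is the union of the paths $y_i\,x_{e,i}\,x_{e,j}\,y_j$ over all edges $e=ij$. Finally, $w(x)=6$ for every port and $w(L)=w(R)=2|X|$. Hence $W=10|X|=10(n+2m)$. ∎

**Lemma 10.** *The graph $G$ of this frame has feedback vertex set number at most $2$ and pathwidth at most $5$.*

*Proof.* The graph $G-\{L,R\}$ is a forest: it consists of $D_L$, $D_R$, and the tree $T$ with paths and caterpillars attached at its ports.

Each component of $G-\{L,R,r\}$ is a tree containing a path whose deletion leaves only caterpillars. For the component of $y_i$, take the single vertex $y_i$. For the component of $c_e$, take the path of $T$ between the two ports of $e$. The remaining components, $D_L$ and $D_R$, are caterpillars themselves.

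Such a tree has pathwidth at most two. Indeed, go through the vertices $u$ of the path in order. For each $u$, list width-one path decompositions of the caterpillars attached to $u$, with $u$ added to every bag. Then add a bag consisting of $u$ and its successor. Concatenating the decompositions of all components and adding $L,R,r$ to every bag gives width at most five. ∎

*Proof of Theorem 1.* An independent set of $H$ extends to an independent set of $F$ by adding one subdivision vertex for each edge. Conversely, let $I$ be independent in $F$, and let $b$ be the number of edges $ij$ with $y_i,y_j\in I$. Then $I$ contains at most $m-b$ subdivision vertices. Discarding them, along with one end of each of the $b$ edges, leaves an independent set of $H$ of size at least $|I|-m$. Thus $\alpha(F)=m+\alpha(H)$, and (1) gives
$$\mathrm{gp}(G)=\mu(G)=10n+21m+\alpha(H).$$
The graph $G$ can be built in polynomial time, so NP-hardness follows from Proposition 5(1) and Lemma 10.

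Since $m\le 3n/2$ and $\alpha(H)\ge n/4$, the optimum is at most $167\,\alpha(H)$. By Lemma 8 and the previous paragraph, a $(1-\varepsilon)$-approximate solution to either problem yields an independent set of $H$ of size at least $(1-167\varepsilon)\alpha(H)$. Proposition 5(2) completes the proof with $\varepsilon=\varepsilon_0/167$. ∎

### Planar Graphs of Maximum Degree Three

Let $H$ be a planar graph of maximum degree three. Compute a two-page book embedding of $H$, name the vertices $0,\dots,n-1$ in its order, and call the pages *top* and *bottom*. Put $\ell=20n+1$.

**The Graph $B$.** Take a cycle $C$ with vertices $0,1,\dots,2\ell$ in this order. For each vertex $i$ of $H$, add seven ports. Each port is joined by an edge to one vertex of $C$, called its *position*.

| top port | position | bottom port | position |
|---|---|---|---|
| $a_i$ | $20i$ | $a'_i$ | $\ell+20i$ |
| $b_i$ | $20i+4$ | $b'_i$ | $\ell+20i+5$ |
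| $c_i$ | $20i+9$ | | |
| $d_i$ | $20i+14$ | $d'_i$ | $\ell+20i+14$ |

The top ports and the bottom ports form the two *sides*, each ordered by position. The positions of two ports on the same side differ by at least $4$ and at most $\ell-7$. Their distance in $B$ is therefore this difference plus $2$. Let $\mathcal P$ consist of the $7n$ geodesics of $B$ between ports that are consecutive around $C$.

**Marked Pairs.** We *mark* the following pairs of ports:

- $(a_i,c_i)$, $(b_i,c_i)$ and $(b'_i,d'_i)$ for every vertex $i$;
- $(d_i,c_j)$ for every top edge $ij$ with $i<j$;
- $(b'_i,a'_j)$ for every bottom edge $ij$ with $i<j$.

The positions in each marked pair differ by an odd number. Each marked pair delimits an interval of consecutive ports on one side, which we denote with square brackets.

Any two of these intervals are nested or disjoint. This is clear for the pairs of the first kind. The interval $[d_i,c_j]$ contains $[a_k,c_k]$ if $i<k\le j$, and is disjoint from it otherwise. The interval $[b'_i,a'_j]$ contains $[b'_k,d'_k]$ if $i\le k<j$, and is disjoint from it otherwise. Finally, consider edges $ij$ and $kl$ on the same page, with $i<j$ and $k<l$. If their index ranges are nested, so are their intervals. Otherwise we may assume $j\le k$. Then the intervals are disjoint, because $c_j$ precedes $d_j$ and $a'_j$ precedes $b'_j$.

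**The Tree $T$.** For each side, arrange the marked intervals, the single ports and the whole side in an ordered tree by inclusion. Group consecutive children until every internal node has exactly two children. The leaves of this binary tree are the ports of the side, in order, and every marked interval is the set of leaves below some node.

The *extreme pair* of an internal node $u$ consists of the first and last leaves below $u$. Let $\sigma(u)$ be the difference of their positions. Give the leaves height $0$, and give $u$ the height
$$h(u)=\begin{cases}(\sigma(u)+3)/2&\text{if its extreme pair is marked,}\\ \lceil(\sigma(u)+5)/2\rceil&\text{otherwise.}\end{cases}$$
These are integers with $\sigma(u)+3\le 2h(u)\le\sigma(u)+6$. An internal child $u'$ of $u$ has $\sigma(u')\le\sigma(u)-4$, so $h(u')<h(u)$. Also, every internal node has height at least $4$.

Join the roots of the two binary trees to a new root $r$ of height $(\ell+3)/2$. This exceeds their heights, since $\sigma\le\ell-7$. To obtain $T$, replace each edge by a path whose length is the difference between the heights of its ends.

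**Lemma 11.** *This is a frame with $W=42n$, and its conflict graph satisfies $\alpha(F)=3n+\alpha(H)$.*

*Proof.* Condition (F1) holds by construction. Condition (F3) holds because ports have degree one in $B$. Consecutive positions are at distance at most $9<\ell$ on $C$, which gives (F4). The anchors are the ports, and each is an end of three paths of $\mathcal Q$. Hence $W=6\cdot7n=42n$.

Consider two ports on the same side, with lowest common ancestor $u$. Their distance in $T$ is $2h(u)$. If they are not the extreme pair of $u$, their distance in $B$ is at most $\sigma(u)-2$, so their slack is at least $5$. If they are the extreme pair, their distance in $B$ is $\sigma(u)+2$. Their slack is then $1$ if the pair is marked, and at least $3$ otherwise. Every marked pair is the extreme pair of its lowest common ancestor, so all marked pairs have slack $1$.

Next consider a top port at position $s$ and a bottom port at position $\ell+s'$. Their distance in $T$ is $\ell+3$, and their distance in $B$ is
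$$2+\min\{\ell+s'-s,\ \ell+1+s-s'\}.$$
For the pairs $a_ia'_i$, $b_ib'_i$ and $d_id'_i$, we have $s'-s\in\{0,1\}$, so the slack is $1$. For all other pairs the table gives $|s'-s|\ge4$, so the slack is at least $4$. This proves (F2).

It follows that $F$ consists of the $n$ paths
$$a'_i\ \ a_i\ \ c_i\ \ b_i\ \ b'_i\ \ d'_i\ \ d_i$$
and one additional edge, $d_ic_j$ or $b'_ia'_j$, for each edge $ij$ of $H$. An independent set has at most four vertices on the $i$th path. It has exactly four only if it contains $\{a'_i,c_i,b'_i,d_i\}$. The indices for which this happens form an independent set of $H$, so $\alpha(F)\le3n+\alpha(H)$.

Conversely, let $I$ be independent in $H$. Choose $\{a'_i,c_i,b'_i,d_i\}$ for $i\in I$, and $\{a_i,b_i,d'_i\}$ for $i\notin I$. This is an independent set of $F$ of size $3n+|I|$. ∎

**Lemma 12.** *The graph $G$ of this frame is $2$-outerplanar, has maximum degree $3$, and has treewidth at most $3$.*

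*Proof.* The leaves of $T$ occur in the same cyclic order as their positions on $C$. So $T$ and the edges from the ports to $C$ can be drawn inside $C$ without crossings, and $B\cup T$ is a subdivision of a Halin graph. Subdividing edges and attaching trees keep the treewidth at most three, so Proposition 5(4) gives the treewidth bound. Draw the trees $D_x$ inside $C$ as well. Deleting $C$ leaves a tree, so $G$ is $2$-outerplanar.

A port $x$ has one neighbor in each of $C$, $T$ and $D_x$. All other vertices have degree at most three, because the positions are distinct and every vertex of $T$ has at most two children. ∎

*Proof of Theorem 2.* The graph $G$ can be built in polynomial time. By (1) and Lemma 11, $\mathrm{gp}(G)=\mu(G)=45n+\alpha(H)$. Now apply Proposition 5(1) and Lemma 12. ∎

## 4 Algorithm for Treewidth Two

Fix one of the two problems. Let $G$ be connected, with vertex set $V$ and $n=|V|\ge2$. A pair of vertices is *$U$-good* if some geodesic between them is $U$-free (for Mutual Visibility), or if every geodesic between them is $U$-free (for General Position). A set $U$ is *valid* if all its pairs are $U$-good. We want a largest valid set.

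We show that partial solutions behind a separator of size two fall into polynomially many classes of interchangeable sets. The algorithm then follows the standard approach of keeping one best representative of each class.

### Signatures

A *piece* is a set $A\subseteq V$ together with two distinct vertices $p,q\notin A$ such that $N(A)\subseteq\{p,q\}$. Fix a piece, and put
$$O=V\setminus(A\cup\{p,q\}),\qquad A^+=A\cup\{p,q\},\qquad O^+=O\cup\{p,q\}.$$
There is no edge between $A$ and $O$. For $v\in V$, let $\delta(v)=\mathrm{dist}(v,p)-\mathrm{dist}(v,q)$.

An *$A$-crossing* is a geodesic from $p$ to $q$ whose set of internal vertices is nonempty and contained in $A$. For $S\subseteq A$, let the bit $\beta(S)$ record whether some $A$-crossing avoids $S$ (for Mutual Visibility), or whether every $A$-crossing avoids $S$ (for General Position). The *test sets* are the sets $Y$ and $Y\cup O$ with $Y\subseteq\{p,q\}$. There are at most eight of them.

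**Lemma 13.** *Let $Z\subseteq O^+$.*

1. *For $S\subseteq A$, whether a given pair in $O^+$ is $(S\cup Z)$-good depends on $S$ only through $\beta(S)$.*
2. *There is a test set $Z^*$ with $Z^*\cap\{p,q\}=Z\cap\{p,q\}$ such that, for every $S\subseteq A$, a pair in $A^+$ is $(S\cup Z)$-good if and only if it is $(S\cup Z^*)$-good.*

*Proof.* Let $u,v\in O^+$. For a $u$–$v$ geodesic avoiding $A$, being $(S\cup Z)$-free does not depend on $S$. Any other $u$–$v$ geodesic meets $A$ exactly in the interior of one $A$-crossing, since it visits each of $p$ and $q$ at most once. Such a geodesic is $(S\cup Z)$-free exactly when it is $Z$-free and its crossing avoids $S$. Replacing the crossing by any other $A$-crossing gives another $u$–$v$ geodesic, and does not affect being $Z$-free. This proves the first claim.

Now exchange the roles of $A$ and $O$, and let $\beta'$ be the corresponding bit for $O$-crossings. The same argument shows that the goodness of a pair in $A^+$ depends on $Z$ only through $Z\cap\{p,q\}$ and $\beta'(Z\cap O)$. If an $O$-crossing exists, then $\beta'(\emptyset)\ne\beta'(O)$. Otherwise $\beta'$ is constant. In both cases, $\beta'(Z\cap O)$ equals $\beta'(\emptyset)$ or $\beta'(O)$, and we choose $Z^*$ accordingly. ∎

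Let $S\subseteq A$. The *type* of a vertex $x\in S$ is the set of all $(h,Z^*)$ such that $h\in\{p,q\}$, $Z^*$ is a test set, and $\{x,h\}$ is $(S\cup Z^*)$-good. There are constantly many types. The *signature* of $S$ consists of the following data:

- **(S1)** the bit $\beta(S)$;
- **(S2)** for each test set $Z^*$, whether all pairs in $(S\cup Z^*)\cap A^+$ are $(S\cup Z^*)$-good;
- **(S3)** for each type, the minimum and maximum of $\delta$ over the vertices of $S$ of that type, or the information that there are none.

A signature can be computed in polynomial time, using tests like those in Section 2.

There are $O(n^8)$ signatures. Indeed, if $|\delta(x)|<\mathrm{dist}(p,q)$, then all geodesics from $x$ to $p$ or to $q$ have their internal vertices in $A$. The type of such a vertex is determined by whether $\{x,p\}$ and $\{x,q\}$ are $S$-good, so it is one of four fixed types. Each of these four types contributes two values of $\delta$, with at most $n$ choices each. For every other type, the values in (S3) can only be $\pm\mathrm{dist}(p,q)$.

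**Lemma 14.** *Let $S,S'\subseteq A$ have the same signature, and let $Z\subseteq V\setminus A$. If $S\cup Z$ is valid, then so is $S'\cup Z$.*

*Proof.* Put $U=S\cup Z$ and $U'=S'\cup Z$. The pairs in $Z$ are $U'$-good by (S1) and Lemma 13(1). The pairs in $U'\cap A^+$ are $U'$-good by (S2) and Lemma 13(2). It remains to consider a pair $\{x',y\}$ with $x'\in S'$ and $y\in Z\cap O$.

By (S3), there are $x_1,x_2\in S$, possibly equal, that have the same type in $S$ as $x'$ has in $S'$ and satisfy
$$\delta(x_1)\le\delta(x')\le\delta(x_2).$$
Let $J$ be the set of all $h\in\{p,q\}\setminus Z$ such that both $\{x',h\}$ and $\{h,y\}$ are $U'$-good. By Lemma 13, (S1) and the equality of types, we obtain the same set $J$ if we replace $x'$ by $x_1$ or $x_2$, and $U'$ by $U$.

For $x\in A$, let $\Gamma(x)$ be the set of those $h\in\{p,q\}$ that lie on some $x$–$y$ geodesic. Every path from $x$ to $y$ meets $\{p,q\}$, so
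$$\Gamma(x)=\begin{cases}\{p\}&\text{if }\delta(x)+\delta(y)<0,\\ \{p,q\}&\text{if }\delta(x)+\delta(y)=0,\\ \{q\}&\text{if }\delta(x)+\delta(y)>0.\end{cases}$$
For $h\in\Gamma(x)$, the $x$–$y$ geodesics through $h$ are exactly the concatenations of an $x$–$h$ geodesic with an $h$–$y$ geodesic. Hence $\{x',y\}$ is $U'$-good if and only if $x=x'$ satisfies
$$\Gamma(x)\cap J\ne\emptyset\ \ \text{(Mutual Visibility)},\qquad\text{or}\qquad \Gamma(x)\subseteq J\ \ \text{(General Position)}. \tag{2}$$
Likewise, $\{x_i,y\}$ is $U$-good if and only if $x=x_i$ satisfies (2).

For fixed $y$ and $J$, condition (2) depends only on $\delta(x)$. It never holds if $J=\emptyset$, always holds if $J=\{p,q\}$, and holds exactly on a half-line if $|J|=1$. Since $U$ is valid, it holds at $\delta(x_1)$ and at $\delta(x_2)$. Therefore it holds at $\delta(x')$. ∎

### Dynamic Programming

A family $\mathcal R$ of subsets of a set $A\subseteq V$ *represents* $A$ if it has the following property: whenever $S\subseteq A$ and $Z\subseteq V\setminus A$ are such that $S\cup Z$ is valid, some $S'\in\mathcal R$ has $|S'|\ge|S|$ and $S'\cup Z$ valid. The family of all subsets of $A$ always represents $A$. We use two operations.

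- **Joining.** If $\mathcal R_1$ and $\mathcal R_2$ represent disjoint sets $A_1$ and $A_2$, then $\{S_1\cup S_2:S_1\in\mathcal R_1,\ S_2\in\mathcal R_2\}$ represents $A_1\cup A_2$. To see this, first replace the part of a valid set in $A_1$, and then its part in $A_2$.
- **Pruning.** If $\mathcal R$ represents a piece, keep one largest member of $\mathcal R$ for each signature that occurs. By Lemma 14, the result still represents the piece. It has $O(n^8)$ members.

*Proof of Theorem 3.* By Proposition 5(5), we can find a 2-tree containing $G$ as a spanning subgraph. Let it be built from the edge $p_0q_0$. We define a set for each of its edges and each of its stacked vertices, in reverse order of creation:

- for an edge $e$, let $A_e$ be the union of the sets $A_v$ over all vertices $v$ stacked on $e$;
- for a vertex $v$ stacked on $pq$, let $A_v=A_{pv}\cup\{v\}\cup A_{vq}$.

All these unions are disjoint. If $v$ is stacked on $pq$, then the only neighbors of $A_v$ in the 2-tree are $p$ and $q$. Hence any union of sets $A_v$ with $v$ stacked on $pq$ is a piece of $G$, together with $p$ and $q$. Moreover, $V=A_{p_0q_0}\cup\{p_0,q_0\}$.

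We compute a representing family for each of these sets, in the same order. For $A_v$, join the families of $A_{pv}$, $\{v\}$ and $A_{vq}$, and then prune. For $A_e$, start with $\{\emptyset\}$ and join the families of the sets $A_v$ one at a time, pruning after each step. There are $O(n)$ steps. Each forms $O(n^{16})$ sets and computes their signatures, so the total time is polynomial.

Finally, join the family of $A_{p_0q_0}$ with all subsets of $\{p_0,q_0\}$. The result represents $V$. Taking $Z=\emptyset$ in the definition shows that it contains a largest valid set, which we find by testing all its members. ∎

## 5 Conclusion

We showed that Mutual Visibility and General Position pass from polynomial to NP-complete between treewidth two and three, and between feedback vertex set number one and two. For Mutual Visibility, this resolves the three cases left open by Kim and Sudo [12]. In particular, unless P = NP, neither problem has an XP algorithm parameterized by pathwidth plus feedback vertex set number, or by treewidth plus maximum degree.

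Three questions remain. Our results leave pathwidth three and four undecided. The exponent in Theorem 3 is large, and it would be useful to have a near-linear algorithm, at least for outerplanar graphs. Finally, Theorem 1 rules out a PTAS at treewidth three, unless P = NP. Do the two problems admit constant-factor approximation algorithms for every fixed treewidth?
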